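\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title{The sharp sampling complexity of Sparse PhaseLiftOff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse PhaseLiftOff estimates a $k$-sparse signal $x_0\in\C^d$ from $m$ intensity
measurements by least squares over the positive semidefinite cone, with the penalty
$\lambda(\Tr X-\|X\|_F)+\mu\|X\|_1$. Xia and Xu proved that $O(k\log(ed/k))$ Gaussian
measurements suffice when $\lambda$ is sufficiently large. We determine the necessary
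and sufficient number of measurements, up to absolute constants, for all $k$, $d$ and
$\lambda/\mu$. In particular, for $k\log(ed/k)\lesssim m\ll\min\{k^2,d\}$ the model
succeeds if and only if $\lambda/\mu\gtrsim kd/m$, while for $\lambda/\mu\lesssim k$ its
sampling complexity is $\min\{d,k^2\log(e+d/k^2)\}$. Above the threshold, a suitable
$\mu$ gives the optimal error $O(\|w\|_2/\sqrt m)$ for arbitrary noise $w$. We also show
that, without noise, one more logarithmic factor in $\lambda$ makes the solution exactly
of rank one, and that this factor cannot be removed in general.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Phase retrieval}
Given $a_1,\dots,a_m\in\C^d$, put $\A(X)=(a_j^*Xa_j)_{j=1}^m$. In phase retrieval one
observes
\[
b=\A(X_0)+w,\qquad X_0=x_0x_0^*,
\]
where $w\in\R^m$ is noise, and wants to estimate $X_0$. Throughout the paper the $a_j$
are independent with law $\mathcal N(0,\frac12I_d)+i\mathcal N(0,\frac12I_d)$.
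Semidefinite programming recovers $X_0$ from $O(d)$ such measurements \cite{CL}. Yin and
Xin \cite{YX} proposed to penalize
\[
\Phi(X):=\Tr X-\|X\|_F,\qquad X\succeq0,
\]
which is nonnegative and vanishes exactly on the matrices of rank at most one.

\subsection{Sparse phase retrieval}
Suppose that $x_0$ has at most $k$ nonzero entries. For convex programs that combine
the trace with the entrywise $\ell_1$ norm, Li and Voroninski \cite{LV} proved in the
real case that order $k^2\log d$ measurements suffice. Order $\min\{k^2,d\}$ is
necessary by a result of Oymak et al.\ \cite{OJFEH}. The order $k\log(ed/k)$ is reached
if the rank-one constraint is imposed exactly, as in Xia and Xu \cite{XX1} and Huang
and Xu \cite{HX}. The latter obtain the error $O(\|w\|_2/\sqrt m)$ under the constraint
$\|x\|_1\le\|x_0\|_1$. The same sampling order is reached by the atomic norm of McRae,
Romberg and Davenport \cite{MRD}, for which no efficient exact algorithm is known.

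We study the \emph{Sparse PhaseLiftOff} model of Xia and Xu \cite{XX2}:
\begin{equation}\label{model}
\min_{X\succeq0}\ F(X):=\lambda\Phi(X)+\mu\|X\|_1+\tfrac12\|\A(X)-b\|_2^2,
\qquad \lambda\ge0,\ \mu>0 .
\end{equation}
Their main result assumes $m\gtrsim k\log(ed/k)$, $F(0)>F(X_0)$ and
\begin{equation}\label{oldlam}
(\sqrt2-1)\lambda>\mu d+\|\A\|\big(\sqrt{2\mu}\|x_0\|_1+\|w\|_2\big).
\end{equation}
It states that, with high probability, a global minimizer $X^\#$ has rank one and
\begin{equation}\label{olderr}
\|X^\#-X_0\|_F\lesssim\frac{\|w\|_2\|x_0\|_1}{\sqrt{\mu k}}
+\frac{\|w\|_2^2}{\mu\sqrt k}+\frac{\mu k}{m}.
\end{equation}
The experiments in \cite{XX2} use the much smaller value $\lambda=\mu k/(\sqrt2-1)$.
This leaves open how large $\lambda$ has to be, and what the correct error is.

\subsection{Our contribution}
The relevant parameter is the ratio $\lambda/\mu$. For $1\le k\le d$ and $\tau\ge0$ set
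\[
t:=k+\tau,\qquad L:=1+\log_+\frac d{t^2}+\frac{\log_+(d/t)}{\log(ek)},
\]
and
\begin{equation}\label{M}
M(k,d,\tau):=k\log\frac{ed}k+\min\Big\{\frac{kd}{t},\ k^2L\Big\}.
\end{equation}
For a nonzero $k$-sparse $x_0$ we also set
\[
\eta:=\sqrt k\,\frac{\|x_0\|_1}{\|x_0\|_2}\in[\sqrt k,k],\qquad
\mathcal E:=\frac{\mu\eta}{m}+\frac{\|w\|_2^2}{\mu\eta}.
\]
Our first theorem shows that order $M$ measurements are enough.

\begin{theo}\label{th:upper}
Assume that $m\ge C M(k,d,\tau)$. With probability at least $1-e^{-cm}$ the following
holds for all nonzero $k$-sparse $x_0$, all $w\in\R^m$, all $\mu>0$ and all
$\lambda\ge\tau\mu$. Every $X\succeq0$ with $F(X)\le F(X_0)$, and hence every global
minimizer of \eqref{model}, satisfies
\begin{equation}\label{err}
\|X-X_0\|_*\lesssim\mathcal E,\qquad
\|\A(X-X_0)\|_2\lesssim\|w\|_2+\frac{\mu\eta}{\sqrt m}.
\end{equation}
In particular, $\|X-X_0\|_*\lesssim\|w\|_2/\sqrt m$ if $\mu\eta\asymp\sqrt m\|w\|_2$.
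\end{theo}

Call $x_0$ \emph{flat} if it has exactly $k$ nonzero entries, each of modulus
$k^{-1/2}$. The second theorem shows that order $M$ measurements are also necessary,
even for one fixed signal and no noise.

\begin{theo}\label{th:lower}
For every $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ with the following property.
Let $x_0$ be flat, $w=0$ and $m\le c_\varepsilon M(k,d,\tau)$. With probability at least
$1-\varepsilon$, for all $\mu>0$ and $0\le\lambda\le\tau\mu$, every global minimizer of
\eqref{model} satisfies $x_0^*X^\#x_0\le\varepsilon$, and hence
$\|X^\#-X_0\|_F\ge1-\varepsilon$.
\end{theo}

\begin{remark}
If $Ck\log(ed/k)\le m\le c\min\{k^2,d\}$, the two theorems place the threshold at
$\lambda\asymp\mu kd/m$. If $\lambda\lesssim\mu k$, they show that the sampling
complexity is of order
\[
\min\{d,\ k^2\log(e+d/k^2)\}.
\]
This covers the convex case $\lambda=0$. It also covers the experimental choice of
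\cite{XX2}, which therefore gains at most a constant factor over the convex model.
\end{remark}

\begin{remark}\label{rem:opt}
The quantity $\mathcal E$ is at most the sum of the last two terms of \eqref{olderr}.
For flat $x_0$, the right side of \eqref{olderr} is at least of order
$k^{1/3}(\|w\|_2/\sqrt m)^{2/3}$ for every $\mu$, whereas Theorem \ref{th:upper} gives
$\|w\|_2/\sqrt m$. No estimator does better for arbitrary noise. Indeed, $X_0$ with
noise $\delta\A(X_0)$ and $(1+\delta)X_0$ without noise give the same data, and
$\|\A(X_0)\|_2\asymp\sqrt m$ with high probability.

The term $\mu\eta/m$ is sharp too. Let $x_0$ be flat, $w=0$ and
$\beta:=\mu k/\|b\|_2^2\le1$. Then
$\mu\|X^\#\|_1\le F((1-\beta)X_0)=\mu k(1-\beta/2)$, so
\begin{equation}\label{bias}
x_0^*X^\#x_0\le\frac{\|X^\#\|_1}{k}\le1-\frac{\mu k}{2\|b\|_2^2}.
\end{equation}
\end{remark}

Theorem \ref{th:upper} does not require $X^\#$ to have rank one. The third theorem
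says when it does. As in \cite{XX2}, rank zero is excluded if $F(0)>F(X_0)$.

\begin{theo}\label{th:rank}
Assume that $m\ge Ck\log(ed/k)$, and let $x_0$ denote a nonzero $k$-sparse vector.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-cm}$, for all $x_0,w,\mu$ and all
\[
\lambda\ge C\frac{\mu kd}m+C\|\A\|\Big(\|w\|_2+
\min\Big\{\sqrt\mu\|x_0\|_1,\frac{\mu\eta}{\sqrt m}\Big\}\Big),
\]
every global minimizer of \eqref{model} has rank at most one.
\item[(ii)] For fixed $x_0,w,\mu,\lambda$, the same conclusion holds with probability
at least $1-Cm^{-10}$ if
\[
\lambda\ge C\frac{\mu kd}m+C(d+m)\big(\|w\|_\infty+\mathcal E\log m\big).
\]
For $w=0$ and $m\le d$, it suffices that $\lambda\ge C\mu\frac{kd}m\log m$.
\item[(iii)] Let $x_0$ be flat, $w=0$, $m\le cd$, $\mu\le m/k$ and
\[
s:=\log\min\Big\{\frac m{k\log(ed/k)},\frac{k^2}m\Big\}\ge C .
\]
If $\lambda\le c\mu\frac{kd}ms$, then with probability at least $0.99$ every global
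minimizer has rank at least two.
\end{enumerate}
\end{theo}

Up to constants, the condition in (i) is weaker than \eqref{oldlam}. If
$k^{1+\delta}\log(ed/k)\le m\le\min\{k^{2-\delta},cd\}$ for a fixed $\delta>0$, then $s$
is of order $\log m$, so (ii) and (iii) match. As in \cite{XX2}, these are results about
the model. We do not claim that a global minimizer can be found in polynomial time.

The proofs rest on three ingredients. First, passing from $X$ to its leading rank-one
part does not increase the $\ell_1$ norm. This removes the term $\mu d$ from
\eqref{oldlam}. Second, we split a Gaussian Gram matrix into a part with small entries
and a part with small operator norm. The idea comes from covariance thresholding and
semidefinite certificates in sparse PCA \cite{KNV,DM,DKNS}, and an expression of the
same form as $L$ appears in \cite{DKNS} for a polynomial estimator. Third, we build
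positive semidefinite matrices of small cost that fit the data exactly, using a
polynomial kernel.

\subsection{Notations}
For a matrix, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms, and
$\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms.
The norm $\|\A\|$ is taken from $\|\cdot\|_F$ to $\|\cdot\|_2$. The matrix with rows
$a_j^*$ is $A$, its submatrix with rows in $J$ is $A_J$, and $I_J$ is the coordinate
projection of $\C^m$ onto $J$. We write $\log_+=\max\{\log,0\}$, denote the two summands
of \eqref{M} by $M_1$ and $M_2$, and set
\[
R(X):=\|X\|_1+\tau\Phi(X),\qquad
\B_k:=\{z\in\C^d:\|z\|_2\le1,\ \|z\|_1\le\sqrt k\}.
\]
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, are absolute.

\subsection{Organization}
Section 2 collects the tools. Theorems \ref{th:upper}, \ref{th:lower} and \ref{th:rank}
are proved in Sections 3, 4 and 5, respectively.

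\section{Preliminaries and Lemmas}
The \emph{leading decomposition} of $X\succeq0$ is $X=xx^*+E$, where $x$ is a top
eigenvector scaled so that $\|x\|_2^2=\|X\|$. Thus $E\succeq0$ and $Ex=0$.

\begin{lem}\label{lem:det}
The leading decomposition satisfies $\|x\|_1^2\le\|X\|_1$ and $\Phi(X)\ge\frac12\Tr E$.
Moreover, $\Phi(yy^*+Y)\le\Tr Y$ for all $y\in\C^d$ and $Y\succeq0$.
\end{lem}
\begin{proof}
Choose $g$ with unimodular entries and $g^*x=\|x\|_1$. Then
$\|x\|_1^2\le g^*Xg\le\|X\|_1$. The second claim follows from
$\|X\|_F^2\le\|X\|^2+\|X\|\Tr E\le(\|X\|+\frac12\Tr E)^2$, and the third from
$\|yy^*+Y\|_F\ge\|y\|_2^2$.
\end{proof}

\begin{lem}[\cite{XX1}]\label{lem:vec}
If $y^*x\ge0$, then $\|y\|_2\|x-y\|_2\le\sqrt2\|xx^*-yy^*\|_F$.
\end{lem}

\begin{lem}[{Mendelson's small-ball bound, \cite[Proposition 5.1]{Tr}}]\label{lem:sb}
Let $\phi_1,\dots,\phi_m$ be i.i.d.\ vectors in a Euclidean space, $\mathcal K$ a subset
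of that space, and $\epsilon_j$ independent random signs. For $\xi,s>0$, with
probability at least $1-e^{-s^2/2}$,
\[
\inf_{H\in\mathcal K}\Big(\sum_j\langle\phi_j,H\rangle^2\Big)^{1/2}\ge
\xi\sqrt m\inf_{H\in\mathcal K}\PP(|\langle\phi_1,H\rangle|\ge2\xi)
-\frac2{\sqrt m}\E\sup_{H\in\mathcal K}\sum_j\epsilon_j\langle\phi_j,H\rangle-\xi s .
\]
\end{lem}

On a sphere $\mathbb S^{n-1}$, $n\ge2$, with its uniform probability measure, let
$\mathcal P$ be the Poisson operator that multiplies spherical harmonics of degree
$\ell$ by $2^{-\ell}$. It is an averaging operator and commutes with rotations.

\begin{lem}[Beckner \cite{Be}]\label{lem:beck}
We have $\|\mathcal Pf\|_{L_4}\le\|f\|_{L_2}$. Hence every polynomial $g$ of degree at
most $D$ satisfies $\|g\|_{L_4}\le2^D\|g\|_{L_2}$ and, by H\"older's inequality,
$\|g\|_{L_2}\le4^D\|g\|_{L_1}$.
\end{lem}

\begin{lem}\label{lem:tik}
Let $\xi_1,\dots,\xi_{2d}\in\R^d$ be i.i.d.\ and centered, with
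$\E\langle\xi_1,y\rangle^4\le\beta^4$ for all unit $y$. With probability at least
$1-C/d$, the matrix with rows $\xi_i$ has norm at most
$C(\beta\sqrt d+\max_i\|\xi_i\|_2)$.
\end{lem}
\begin{proof}
For isotropic vectors with bounded fourth moments, this is Tikhomirov's theorem
\cite[Theorem 1]{Ti} with $p=4$ and $N=2d$. In general we may assume $\beta=1$. Add to
each $\xi_i$ an independent Gaussian vector with covariance $I-\E\xi_1\xi_1^T$. The sums
are isotropic with bounded fourth moments, and the added matrix has norm at most
$C\sqrt d$ with probability at least $1-2e^{-d}$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $G$ be an $m\times p$ standard complex Gaussian matrix with $p\ge4m$. Each of the
following holds with probability at least $1-2e^{-cm}$.
\begin{enumerate}
\item[(a)] All $m$ singular values of $G$ are within $C\sqrt m$ of $\sqrt p$.
\item[(b)] Every $y\in\C^m$ equals $Gx$ for some $x$ with
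$\|x\|_1^2\le C\|y\|_2^2/\log(p/m)$.
\end{enumerate}
\end{lem}
Part (a) is standard \cite{Ve}. Part (b) is the $\ell_1$ quotient property
\cite[Chapter 11]{FR}, applied to the real $2m\times p$ matrix formed by the real and
imaginary parts of $G$.

Finally, let $U,V$ be independent standard real Gaussian $m\times d$ matrices. The
Gaussian width of $\B_k\cap\R^d$ is $O(\sqrt{M_1})$. Chevet's inequality \cite{Ve},
applied to $V$ and then to $U$ conditionally on $V$, gives
\begin{equation}\label{chevet}
\E\sup_{z\in\B_k}\|Vz\|_2\lesssim\sqrt m+\sqrt{M_1},\qquad
\E\sup_{y,z\in\B_k}|y^*U^TVz|\lesssim\sqrt{mM_1}+M_1 .
\end{equation}
Taking $k=d$, we get $\E\|U^TV\|\lesssim\sqrt{md}+d$.

\section{Proof of Theorem \ref{th:upper}}
For a real $d\times d$ matrix $Z$ define
\[
\|Z\|_{(t)}:=\inf_G\big(\|G\|_\infty+t^{-1}\|Z-G\|\big).
\]

\begin{lem}\label{lem:kernel}
If $m\ge\max\{4e^2k^2L,\log d\}$, then $\E\|U^TV\|_{(t)}\lesssim\sqrt{mL}$.
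\end{lem}
\begin{proof}
Let $u_i,v_j\in\mathbb S^{m-1}$ be the normalized columns of $U,V$, and put
$Z_{ij}=\sqrt m\langle u_i,v_j\rangle$. Then $U^TV=m^{-1/2}D_UZD_V$, where $D_U,D_V$ are
the diagonal matrices of column norms. The matrices $D_U,Z,D_V$ are independent, and
$\E\|D_U\|=\E\|D_V\|\lesssim\sqrt m$. So it suffices to show
$\E\|Z\|_{(t)}\lesssim\sqrt L$. We regard functions of $z=\sqrt m\langle u,v\rangle$ as
zonal functions of $u\in\mathbb S^{m-1}$. Recall that
$\PP(|z|>\zeta)\le2e^{-\zeta^2/2}$ and $\E z^4\le3$.

First, we construct a bounded approximation of $z$. Put $D=\lceil2L\rceil$ and
$\delta=e^{-L}$. The function $g_1=z\mathbf 1_{|z|>\zeta}$ has
$\|g_1\|_{L_2}\le2e^{-\zeta^2/8}$, which is at most $4^{-D}\delta/2$ for a suitable
$\zeta=C\sqrt L$. By Lemma \ref{lem:beck}, $|\E g_1g|\le\frac\delta2\|g\|_{L_1}$ for all
polynomials $g(z)$ of degree at most $D$. By the Hahn--Banach theorem there is a function
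$g_2(z)$ with $|g_2|\le\delta/2$ such that $f_0:=g_1-g_2$ is orthogonal to all these
polynomials. Thus $\|f_0\|_{L_2}\le\delta$ and $|z-f_0|\le\zeta+1$. Set
$f:=2\mathcal Pf_0$. Since $\mathcal Pz=z/2$,
\begin{equation}\label{fprop}
|z-f|=2|\mathcal P(z-f_0)|\lesssim\sqrt L,\qquad \E f=0,\qquad\|f\|_{L_4}\le2\delta .
\end{equation}

Second, let $T$ be the integral operator with kernel $f_0(\sqrt m\langle u,v\rangle)$.
Its Hilbert--Schmidt norm is at most $\delta$. By the Funk--Hecke formula, $T$ is a
scalar on the harmonics of each degree $\ell$, and the scalar is zero for $\ell\le D$.
For $\ell>D$ this space of harmonics has dimension at least
\[
\binom{m+\ell-2}{\ell}\ge\binom{m+D-1}{D+1}\ge\Big(\frac m{D+1}\Big)^{D+1}\ge(ek)^{4L},
\]
because $2L\le D+1\le4L$. Hence $\|T\|\le\delta(ek)^{-2L}$. Let $\Gamma$ be the Gram
matrix in $L_2(\mathbb S^{m-1})$ of the functions $f_0(\sqrt m\langle\cdot,v_j\rangle)$,
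$j\le d$. Then $\Gamma_{jj}\le\delta^2$, and
$\E\Gamma_{jl}^2=\|T^2\|_{\rm HS}^2\le\delta^2\|T\|^2$ for $j\ne l$. Bounding the
off-diagonal part by its Frobenius norm and using the definition of $L$, we obtain
\begin{equation}\label{gamma}
d\,\E\|\Gamma\|\le de^{-2L}+d^2(ek)^{-2L}\le2t^2 .
\end{equation}

Third, we bound the matrix $f(Z):=(f(Z_{ij}))$. Add $d$ further independent vectors
$u_i$, and let $\xi_i=(f(\sqrt m\langle u_i,v_j\rangle))_{j\le d}$ for $i\le2d$. Given
the $v_j$, the $\xi_i$ are i.i.d.\ and centered. For a unit vector $y$, the variable
$\langle\xi_i,y\rangle$ is the value at $u_i$ of
$2\mathcal P\sum_jy_jf_0(\sqrt m\langle\cdot,v_j\rangle)$. By Lemma \ref{lem:beck},
Lemma \ref{lem:tik} applies with $\beta=2\|\Gamma\|^{1/2}$. Unconditionally, the
coordinates of each $\xi_i$ are i.i.d., so $\|\xi_i\|_2^2$ has mean at most $4\delta^2d$
and variance at most $16\delta^4d$. Therefore
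\begin{equation}\label{rows}
\E\max_{i\le2d}\|\xi_i\|_2^2\le4\delta^2d+(32\delta^4d^2)^{1/2}\le10t^2 .
\end{equation}
On the event of Lemma \ref{lem:tik} take $G=Z-f(Z)$, and otherwise take $G=Z$. Since
$\E\|Z\|_\infty^2\lesssim\log(ed)$, \eqref{fprop}--\eqref{rows} give
$\E\|Z\|_{(t)}\lesssim\sqrt L+1+\sqrt{\log(ed)/d}\lesssim\sqrt L$.
\end{proof}

For Hermitian $H$ put $\|H\|_\circ^2:=\|H\|_F^2+(\Tr H)^2=\E(a_1^*Ha_1)^2$. Let
$\mathcal K$ be the set of Hermitian $H$ with $\|H\|_\circ=1$ that can be written as
\[
H=y_1z_1^*+y_2z_2^*+E,\qquad y_i,z_i\in7\B_k,\quad\|E\|_1\le101k,\quad\|E\|_*\le8k/t .
\]

\begin{lem}\label{lem:rsc}
If $m\ge CM(k,d,\tau)$, then with probability at least $1-e^{-cm}$ we have
$\|\A(H)\|_2\ge c\sqrt m$ for all $H\in\mathcal K$.
\end{lem}
\begin{proof}
For $H\in\mathcal K$, Gaussian hypercontractivity gives $\E(a_1^*Ha_1)^4\le81$. By the
Paley--Zygmund inequality, $\PP(|a_1^*Ha_1|\ge1/2)\ge1/144$. In view of Lemma
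\ref{lem:sb}, it suffices to show that
$\mathcal W:=\E\sup_{\mathcal K}\sum_j\epsilon_ja_j^*Ha_j$ is at most a small constant
times $m$.

Since $|\Tr H|\le1$, replacing $a_ja_j^*$ by $a_ja_j^*-I$ costs at most $\sqrt m$. By
Jensen's inequality we may then replace $I$ by $a_j'a_j'^*$, where $a_j'$ is an
independent copy of $a_j$. We have $a_ja_j^*-a_j'a_j'^*=g_jg_j'^*+g_j'g_j^*$, where
$g_j,g_j'=(a_j\pm a_j')/\sqrt2$ are independent standard Gaussian vectors. Absorbing the
signs and separating real and imaginary parts, we get
\[
\mathcal W\lesssim\sqrt m+\E\sup_{H\in\mathcal K}|\Tr(U^TVH)|
\lesssim\sqrt{mM_1}+M_1+k\,\E\|U^TV\|_{(t)} .
\]
Here we used \eqref{chevet} and $|\Tr(ZE)|\le101k\|Z\|_{(t)}$. If $M_2=k^2L$, the last
term is $O(\sqrt{mM_2})$ by Lemma \ref{lem:kernel}. If $M_2=kd/t$, then, as $k\le t$, it
is at most $(k/t)\E\|U^TV\|\lesssim\sqrt{mM_2}+M_2$. Thus
$\mathcal W\lesssim\sqrt{mM}+M$, which proves the lemma.
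\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We work on the event of Lemma \ref{lem:rsc}. We claim that for every $X\succeq0$, with
$H=X-X_0$,
\begin{equation}\label{sharp}
\eta\|H\|_\circ\le R(X)-R(X_0)+C\eta\,\|\A(H)\|_2/\sqrt m .
\end{equation}
Rescaling $X$ and $X_0$ together, we may assume $\|H\|_\circ=1$. We may also assume
$R(X)-R(X_0)\le\eta$, since otherwise \eqref{sharp} is clear.

Let $X=xx^*+E$ be the leading decomposition, with the phase chosen so that
$x_0^*x\ge0$. Put $h=x-x_0$, $P=xx^*-X_0$, $\rho=\|x_0\|_2$ and
$T_0=\operatorname{supp}x_0$. By the Eckart--Young theorem, $\|E\|_F\le\|H\|_F\le1$. So
$\|P\|_F\le2$ and $\|P\|_*\le2\sqrt2$. Together with Lemma \ref{lem:vec}, this gives
\begin{equation}\label{basic}
\rho\|h\|_2\le2\sqrt2,\qquad\Tr E=\Tr H-\Tr P\le4,\qquad\|H\|_*\le7 .
\end{equation}
These three bounds use only $\|H\|_\circ=1$. By Lemma \ref{lem:det},
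\begin{equation}\label{cone}
\begin{aligned}
\eta\ge R(X)-R(X_0)&\ge\|x\|_1^2-\|x_0\|_1^2\ge2\|x_0\|_1(\|x\|_1-\|x_0\|_1)\\
&\ge\frac{2\eta\rho}{\sqrt k}\big(\|h_{T_0^c}\|_1-\|h_{T_0}\|_1\big).
\end{aligned}
\end{equation}
Since $\rho\|h_{T_0}\|_1\le2\sqrt{2k}$, we conclude that
\begin{equation}\label{cone2}
\rho h\in7\B_k,\qquad R(X)-R(X_0)\ge-6\eta .
\end{equation}
Moreover, $\|x\|_2^2\le\rho^2+1$ and, by \eqref{cone}, $\|x\|_1^2\le k(\rho^2+1)$. If
$\rho\le1$, write $P=xx^*-x_0x_0^*$. If $\rho>1$, write
$P=(x/\rho)(\rho h)^*+(\rho h)(x_0/\rho)^*$. In both cases all the factors lie in
$7\B_k$, so $\|P\|_1\le98k$.

Next, $\|H_{T_0,T_0}\|_1\le k$, and so
\[
\|H-H_{T_0,T_0}\|_1+\tau\Phi(X)\le R(X)-R(X_0)+\|H_{T_0,T_0}\|_1\le2k .
\]
Hence $\|H\|_1\le3k$ and $\|E\|_1\le101k$. Lemma \ref{lem:det} gives $\tau\Tr E\le4k$,
and then \eqref{basic} gives $t\Tr E\le8k$. Thus $H\in\mathcal K$ and
$\|\A(H)\|_2\ge c\sqrt m$. Together with \eqref{cone2}, this proves \eqref{sharp}.

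Now let $F(X)\le F(X_0)$ and put $y=\|\A(H)\|_2$. Since $\lambda\ge\tau\mu$ and
$\Phi(X_0)=0$, we have $\mu(R(X)-R(X_0))\le\|w\|_2y-y^2/2$. By \eqref{sharp},
\[
0\le\mu\eta\|H\|_\circ\le\Big(\|w\|_2+\frac{C\mu\eta}{\sqrt m}\Big)y-\frac{y^2}2
\le\frac12\Big(\|w\|_2+\frac{C\mu\eta}{\sqrt m}\Big)^2 .
\]
Both bounds in \eqref{err} follow, because $\|H\|_*\le7\|H\|_\circ$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}
We shall fit the data by a matrix whose cost $R$ is much smaller than $R(X_0)=k$. The
main step is to fit the indicator of a set of measurements. Put
\[
q:=\Big\lfloor\frac1{20}\max\Big\{\log_+\frac d{t^2},\frac{\log_+(d/t)}{\log(ek)}\Big\}
\Big\rfloor,\qquad\text{so that}\quad L\le41(q+1).
\]
Let $G$ be an $m\times p$ standard complex Gaussian matrix with $m\le cp$, and let
$\Omega$ be the event in Lemma \ref{lem:gauss}(a). For $J\subset\{1,\dots,m\}$ with
$|J|=n\ge1$ set
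\[
G^\dagger=G^*(GG^*)^{-1},\qquad Y_J=G^\dagger I_J(G^\dagger)^*\succeq0 .
\]
Then $GY_JG^*=I_J$. On $\Omega$ we have $\|G^\dagger\|\lesssim p^{-1/2}$ and
$\|G^\dagger-G^*/p\|\lesssim\sqrt m/p$. Since $\|\cdot\|_1\le p\|\cdot\|_F$, it follows
that on $\Omega$
\begin{equation}\label{Y}
\Tr Y_J\lesssim\frac np,\qquad\|Y_J\|_1\lesssim\sqrt n,\qquad
\|Y_J-p^{-2}G_J^*G_J\|_1\lesssim\sqrt{\frac{nm}p}.
\end{equation}
The next lemma reduces the cost $\sqrt n$ by a factor of about $\sqrt{q+1}$.

\begin{lem}\label{lem:level}
Assume also that $p\ge d/2$ and $m\le k^2(q+1)$. For each fixed $J$ as above there is a
random matrix $E_J\succeq0$ with $GE_JG^*=I_J$ and
\[
\E\,\mathbf 1_\Omega\big(\|E_J\|_1+t\Tr E_J\big)\lesssim\rho+\frac{tn}p,
\qquad\text{where }\rho:=\sqrt{\frac{n+q}{q+1}} .
\]
\end{lem}
\begin{proof}
If $q=0$, take $E_J=Y_J$. Let $q\ge1$. Then
\[
\text{(I)}\quad d\ge t^2e^{20q}\qquad\text{or}\qquad\text{(II)}\quad d\ge t(ek)^{20q}.
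\]
In both cases
\begin{equation}\label{par}
p\ge\tfrac12k^2e^{20q},\qquad m\le2k^2q,\qquad n\le2q\rho^2,\qquad
t+\sqrt m\le3t\sqrt q .
\end{equation}

\emph{Step 1: a kernel with small mean modulus.}
Let $u,v$ be independent standard Gaussian vectors in $\C^n$, and put
$\theta=u^*v/(\|u\|_2\|v\|_2)$. Then $\theta$ is independent of the two norms, and
$\beta_j:=\E|\theta|^{2j}=\binom{n+j-1}{j}^{-1}$. Define
\[
K(u,v):=\frac{u^*v\,|\theta|^{2q}}{n\beta_{q+1}},\qquad N(u,v):=K(u,v)-u^*v,
\qquad\sigma^2:=4^qn .
\]
Using $\E|\theta|^{2q+1}\le\sqrt{\beta_q\beta_{q+1}}$ and $n\le k^2(q+1)$, we find
\begin{equation}\label{Kmom}
\begin{gathered}
\E|K(u,v)|\le\sqrt{\frac{\beta_q}{\beta_{q+1}}}=\rho,\qquad
\E|K(u,v)|^2=\frac{\beta_{2q+1}}{\beta_{q+1}^2}\le\frac{(2q+1)!}{(q+1)!^2}\,n\le\sigma^2,\\
\E K(u,u)=\binom{n+q}{q+1}\le\big(e(k^2+1)\big)^{q+1}\le(ek)^{4q}.
\end{gathered}
\end{equation}
The kernel $K$ has finite rank, and it is positive semidefinite by the Schur product
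theorem. By unitary invariance, $\E_v[K(u,v)v^*]$ is a multiple of $u^*$. Multiplying by
$u$ shows that the multiple is $1$. So the orthonormal functions
$\bar u_1,\dots,\bar u_n$ are eigenfunctions of $K$ with eigenvalue $1$, and $N$ is
obtained by deleting them from the spectral expansion of $K$. Consequently
\begin{equation}\label{Nexp}
\E_v[N(u,v)v^*]=0,\qquad N(u,v)=\sum_\ell\nu_\ell\psi_\ell(u)\overline{\psi_\ell(v)},
\end{equation}
where the $\psi_\ell$ are orthonormal, $\nu_\ell>0$, $\sum\nu_\ell^2\le\sigma^2$ and
$\sum\nu_\ell\le(ek)^{4q}$. Each $\psi_\ell(u)$ equals $\|u\|_2$ times a polynomial of
degree at most $2q+1$ in $u/\|u\|_2\in\mathbb S^{2n-1}$.

\emph{Step 2: a square root.}
Let $\gamma\ge0$, to be chosen in Step 4. Define $s_\ell>0$ by
$2\sqrt\gamma s_\ell+(p-2)s_\ell^2=\nu_\ell$, and put
\[
S(u,v):=\sum_\ell s_\ell\psi_\ell(u)\overline{\psi_\ell(v)},\qquad
\alpha:=\sum_\ell s_\ell^2,\qquad\omega:=\gamma+p\alpha .
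\]
As an operator, $S$ is a function of $N$, so its kernel is unitarily invariant. By
homogeneity and Lemma \ref{lem:beck},
\begin{equation}\label{Smom}
\E_v|S(u,v)|^2=\frac{\alpha\|u\|_2^2}n,\qquad
\E_v|S(u,v)|^4\le2^{8q+5}\Big(\frac{\alpha\|u\|_2^2}n\Big)^2 .
\end{equation}
Let $g_i\in\C^m$ be the columns of $G$, and from now on let $u_i\in\C^n$ be the columns
of $G_J$. Define Hermitian $p\times p$ matrices $W$ and $\mathbf N$ by
\[
W_{ii}=\sqrt\gamma,\quad\mathbf N_{ii}=0,\qquad
W_{il}=S(u_i,u_l),\quad\mathbf N_{il}=N(u_i,u_l)\quad(i\ne l).
\]
Write $W^2=\Delta+\mathbf N+\Theta$, where $\Delta$ is the diagonal part of $W^2$. For
$i\neq l$,
\[
(W^2)_{il}=2\sqrt\gamma\,S(u_i,u_l)+\sum_{j\ne i,l}S(u_i,u_j)S(u_j,u_l).
\]
Given $u_i$ and $u_l$, the summands are independent, and the conditional mean of
$(W^2)_{il}$ is $\mathbf N_{il}$ by the choice of $s_\ell$. Hence \eqref{Smom} gives
$\E|\Theta_{il}|^2\le p\alpha^2\E\|u\|_2^4/n^2\le2p\alpha^2$.

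Next, $\Delta_{ii}=\gamma+\sum_{l\ne i}|S(u_i,u_l)|^2$. By \eqref{Smom} and
$2^{8q+5}\le p$,
\[
\E\Delta_{ii}\le\omega,\qquad
\E[\Delta_{ii}^2\mid g_i]\lesssim\gamma^2+(p\alpha\|u_i\|_2^2/n)^2 .
\]
Finally, the $i$-th row of $\mathbf NG^*$ is $\sum_{l\ne i}N(u_i,u_l)g_l^*$. Given $g_i$,
its summands are independent. They are centered, by \eqref{Nexp} for the coordinates in
$J$ and by independence for the others. Homogeneity gives
$\E|N(u_i,u_l)|^2\|g_l\|_2^2\le(m+1)\sigma^2$. Altogether,
\begin{equation}\label{three}
\E\|\Theta\|_F^2\lesssim p^3\alpha^2,\qquad
\E\|\Delta G^*\|_F^2\lesssim pm\omega^2,\qquad
\E\|\mathbf NG^*\|_F^2\lesssim p^2m\sigma^2 .
\end{equation}

\emph{Step 3: exact fitting.}
Let $\Pi=I-G^\dagger G$ be the projection onto $\ker G$, and set
\[
E_J:=Y_J+p^{-2}\,\Pi W^2\Pi .
\]
Then $E_J\succeq0$, $GE_JG^*=I_J$ and $\E\mathbf 1_\Omega\Tr E_J\lesssim(n+\omega)/p$.
With $Q=\Delta+\mathbf N$,
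\[
p^2E_J=(p^2Y_J-G_J^*G_J)+(G_J^*G_J+\mathbf N)+\Delta+\Pi\Theta\Pi+(\Pi Q\Pi-Q).
\]
We bound the $\ell_1$ norms of the five terms. The first is bounded in \eqref{Y}. The
second has off-diagonal entries $K(u_i,u_l)$, so by \eqref{Kmom} its expected norm is at
most $p^2\rho+pn$. The third has expected norm at most $p\omega$. The fourth has norm at
most $p\|\Theta\|_F$. On $\Omega$, the fifth has norm at most
$2p\|Q(I-\Pi)\|_F\lesssim\sqrt p\,\|QG^*\|_F$. Using \eqref{three}, we arrive at
\begin{equation}\label{total}
\E\mathbf 1_\Omega\big(\|E_J\|_1+t\Tr E_J\big)\lesssim
\rho+\frac{tn}p+\sigma\sqrt{\frac mp}+\sqrt p\,\alpha+\frac{(t+\sqrt m)\omega}p .
\end{equation}

\emph{Step 4: the choice of $\gamma$.}
By \eqref{par}, $\sigma^2m/p\le8q^24^qe^{-20q}\rho^2\lesssim\rho^2$. It remains to bound
the last two terms of \eqref{total} by $C\rho$.

In case (I), take $\gamma=\sqrt p\,\sigma^2/\rho$. Since
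$s_\ell\le\nu_\ell/(2\sqrt\gamma)$, we have $\sqrt p\,\alpha\le\rho$ and
$\omega\le\sqrt p\,\rho(2q4^q+1)$. As $t/\sqrt p\le\sqrt2e^{-10q}$, the last term is
$O(\rho)$ by \eqref{par}.

In case (II), take $\gamma=0$. Then
$\omega=p\alpha=\frac p{p-2}\sum\nu_\ell\le2(ek)^{4q}$. As $p\ge\frac12t(ek)^{20q}$, both
terms are $O(1)$, and $\rho\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
It suffices to find, with probability at least $1-\varepsilon$, a matrix $X'$ with
\begin{equation}\label{goal}
X'\succeq0,\qquad\A(X')=b,\qquad R(X')\le\varepsilon k .
\end{equation}
Indeed, then $\mu\|X^\#\|_1\le F(X')\le\varepsilon\mu k$ whenever $\lambda\le\tau\mu$,
and $x_0^*X^\#x_0\le\|X^\#\|_1/k$ because $x_0$ is flat.

We fix a large $\Lambda$, then a small $\delta$ and a large integer $m_0$, all depending
only on $\varepsilon$, and prove \eqref{goal} for $m_0\le m\le\delta M$. This is enough.
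Property \eqref{goal} survives the deletion of measurements, so we can take
$c_\varepsilon=\delta/m_0$ and apply the result to $m_0m$ measurements. We choose $m_0$
so that both events of Lemma \ref{lem:gauss} hold together with probability at least
$1-\varepsilon/2$.

\emph{Case 1: $M_2\le\Lambda M_1$.} Then $m\le\delta'M_1$ with
$\delta'=\delta(1+\Lambda)$. For small $\delta'$ this gives
$d/m\ge\max\{4,\sqrt{ed/k}\}$, and so $m/\log(d/m)\le2\delta'k$. Lemma
\ref{lem:gauss}(b) yields $x$ with $Ax=Ax_0$ and
$\|x\|_1^2\lesssim\delta'k\|Ax_0\|_2^2/m$. Since $\E\|Ax_0\|_2^2=m$, Markov's inequality
gives \eqref{goal} for $X'=xx^*$.

\emph{Case 2: $M_2>\Lambda M_1$.} We always have $M_2\le d$ and
$M_2\le2k^2\log(ed)\le2k\log(ek)M_1$. Hence $d>\Lambda k$ and $k\log(ek)>\Lambda/2$, so
$k$ is as large as we wish. Also $m\le2\delta M_2$, which gives
\begin{equation}\label{mm}
m\le2\delta kd/t\le2\delta d,\qquad m\le82\delta k^2(q+1).
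\end{equation}
Let $G$ consist of the $p=d-k$ columns of $A$ outside the support of $x_0$. It is
independent of $b$, whose entries are independent standard exponential variables. For
small $\delta$, Lemma \ref{lem:level} applies conditionally on $b$. Moreover
$\log(p/m)\gtrsim q+1$, by \eqref{mm} if $q=0$ and by \eqref{par} otherwise.

Let $\Omega'$ be the event on which both parts of Lemma \ref{lem:gauss} hold for $G$. Put
$J(s)=\{j:b_j>s\}$ and $E_\emptyset=0$. On $\Omega'$, use Lemma \ref{lem:gauss}(b) to
choose $x$ with $(Gx)_j=\sqrt{(b_j-\log k)_+}$, and set
\[
X':=xx^*+\int_0^{\log k}E_{J(s)}\,ds ,
\]
padded with zeros on the support of $x_0$. Then $X'\succeq0$ and
$\A(X')_j=(b_j-\log k)_++\min\{b_j,\log k\}=b_j$. We have $\E|J(s)|=me^{-s}$ and
$\E(b_j-\log k)_+=1/k$. By Lemmas \ref{lem:det} and \ref{lem:level} and by \eqref{mm},
\[
\E\mathbf 1_{\Omega'}R(X')\lesssim\frac m{k(q+1)}
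+\int_0^{\log k}\Big(\sqrt{\frac{me^{-s}}{q+1}}+1+\frac{tme^{-s}}p\Big)ds
\lesssim\sqrt\delta\,k+\log k .
\]
For large $\Lambda$ and small $\delta$, the left side is thus at most
$\varepsilon^2k/2$. Markov's inequality gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{th:rank}}
Global minimizers exist because $F$ is continuous and coercive. For a minimizer $X$ we
write $r=b-\A(X)$ and $\A^*(r)=\sum_jr_ja_ja_j^*$.

\begin{lem}\label{lem:rank}
If a global minimizer $X$ has rank at least two, then $\lambda\le4\|\A^*(r)\|$.
\end{lem}
\begin{proof}
Let $X=xx^*+E$ be the leading decomposition, and put $X_\delta=X-\delta E\succeq0$ for
$0\le\delta\le1$. Since $X_\delta=(1-\delta)X+\delta xx^*$, Lemma \ref{lem:det} gives
$\|X_\delta\|_1\le\|X\|_1$. Since $\|X\|_F\ge\sqrt2\|E\|$,
\[
\frac{d}{d\delta}\Phi(X_\delta)\Big|_{\delta=0}=-\Tr E+\frac{\|E\|_F^2}{\|X\|_F}
\le-\Big(1-\frac1{\sqrt2}\Big)\Tr E\le-\frac14\Tr E .
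\]
The derivative of the quadratic loss at $\delta=0$ is
$\langle r,\A(E)\rangle\le\|\A^*(r)\|\Tr E$. The claim follows from minimality and
$\Tr E>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank}]
In (i) and (ii), Theorem \ref{th:upper} applies with $\tau=Ckd/m$.

(i) By \eqref{err}, $\|r\|_2\lesssim\|w\|_2+\mu\eta/\sqrt m$. By $F(X)\le F(X_0)$, we also
have $\|r\|_2\le\|w\|_2+\sqrt{2\mu}\|x_0\|_1$. Now use $\|\A^*(r)\|\le\|\A\|\|r\|_2$ and
Lemma \ref{lem:rank}.

(ii) We use a leave-one-out comparison. Let $F_j$ be the objective without the $j$-th
measurement. Let $X_0+H_j$ be a minimizer of $F_j$, chosen measurably as a function of
$(a_i)_{i\ne j}$. Every minimizer $X$ of $F$ satisfies $F(X)\le F(X_0+H_j)$ and
$F_j(X)\ge F_j(X_0+H_j)$. Subtracting these, we get
\[
|r_j|\le|w_j-a_j^*H_ja_j| .
\]
By Theorem \ref{th:upper} for $m-1$ measurements, $\|H_j\|_*\lesssim\mathcal E$ with
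probability at least $1-e^{-c(m-1)}$. Given $H_j$, the variable $|a_j^*H_ja_j|$ is at
most $\|H_j\|_*$ times a convex combination $\xi$ of standard exponential variables. By
convexity $\E e^{\xi/2}\le2$, so $\PP(\xi>22\log m)\le2m^{-11}$. Also
$\|A\|^2\lesssim d+m$ with probability at least $1-2e^{-m}$. By a union bound, with
probability at least $1-Cm^{-10}$,
\[
\|\A^*(r)\|\le\|A\|^2\|r\|_\infty\lesssim(d+m)(\|w\|_\infty+\mathcal E\log m)
\]
for every minimizer. Lemma \ref{lem:rank} finishes this part.

(iii) Put $\kappa=\mu k/m\le1$, $J=\{j:b_j>s/2\}$ and $n=|J|$. Since $s$ is large, the
following hold together with probability at least $0.99$.
\begin{itemize}
\item The conclusion of Theorem \ref{th:upper} holds for $\tau=d$, and \eqref{Y} holds
for $G=A$.
\item We have $m\le\|b\|_2^2\le3m$ and $n\ge\frac12me^{-s/2}\ge\max\{M_1,m^2/k^2\}$.
This follows from Chebyshev's inequality.
\item We have $\|A_Jy\|_2\lesssim\sqrt n$ for all $y\in\B_k$ orthogonal to $x_0$. This
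follows from \eqref{chevet} and Markov's inequality, because the restriction of $A$ to
$x_0^\perp$ is independent of $b$.
\end{itemize}
Suppose that $X=xx^*$ is a global minimizer, with $\alpha:=x_0^*x\ge0$. Neither $F(X)$
nor $F(X_0)$ depends on $\lambda$, so Theorem \ref{th:upper} applies to $X$ with
$\tau=d$. With Lemma \ref{lem:vec}, it gives $\|x-x_0\|_2\lesssim\kappa$. Moreover
$\|x\|_1\le\|x_0\|_1$, so $\|x-x_0\|_1\le2\sqrt k\|x-x_0\|_2$. Hence $x=\alpha x_0+z$
with $z\perp x_0$ and $z\in C\kappa\B_k$. By \eqref{bias}, $\alpha\le1-\kappa/12$. Since
$\|A_Jx_0\|_2^2\ge ns/2$,
\[
\|A_Jx\|_2\le\Big(1-\frac\kappa{12}+\frac{C\kappa}{\sqrt s}\Big)\|A_Jx_0\|_2
\le\Big(1-\frac\kappa{24}\Big)\|A_Jx_0\|_2 .
\]
Therefore $\sum_{j\in J}r_j=\|A_Jx_0\|_2^2-\|A_Jx\|_2^2\ge\kappa ns/48$.

On the other hand, compare $X$ with $X+\delta Y_J$ and let $\delta\downarrow0$. By Lemma
\ref{lem:det}, \eqref{Y} and $\sqrt n\ge m/k$,
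\[
\sum_{j\in J}r_j\le\lambda\Tr Y_J+\mu\|Y_J\|_1\lesssim\frac{\lambda n}d+\mu\sqrt n
\le\frac{\lambda n}d+\kappa n .
\]
For large $s$, the two bounds force $\lambda\gtrsim\kappa ds$. This contradicts
$\lambda\le c\kappa ds$ when $c$ is small.
\end{proof}

\end{document}
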